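\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ov}{ov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bd}{\partial}
\newcommand{\pf}{\pitchfork}
\newcommand{\mf}{\mathfrak}
\newcommand{\xr}{\xrightarrow}

\begin{document}
\title{A short construction of the chain-level intersection product for PL pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friedman extended the intersection product on an oriented PL stratified pseudomanifold to locally finite chains and intersection chains. His product is a chain map that commutes with restriction to open sets, and its domain is quasi-isomorphic to the full tensor product. We give a short, self-contained proof of this theorem. Dual cells identify chains with cohomology classes, so that the product becomes pullback along the diagonal. The necessary general position comes from one explicit local isotopy and Sard's theorem.

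We also repair the definition of the domain for intersection chains.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the main theorem of \cite{F18}, in which Friedman constructs an intersection product of locally finite PL chains that is compatible with restriction to open sets. That compatibility allows the product to be sheafified, and Friedman and McClure \cite{FM} use the sheaf version to compare it with the cup product in intersection cohomology. We first recall the setting.

\paragraph{Intersection products.}
Two chains can be intersected only when they are in general position. Goresky and MacPherson \cite{GM} defined the product of such a pair on a compact oriented PL pseudomanifold and obtained from it their pairing on intersection homology. For compact manifolds, McClure \cite{McC} turned this operation on pairs into a chain map. It is defined on a subcomplex of the tensor product, called the \emph{domain}, and he proved that the inclusion of the domain is a quasi-isomorphism. Friedman carried this over to pseudomanifolds in \cite{F09} and treated the noncompact case in \cite{F18}. The result is the following; the notation is explained in Sections \ref{S: background} and \ref{S: product}.

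\begin{theorem}[{\cite[Theorem 1.1]{F18}}]\label{T: main}
Suppose $X$ is an oriented $n$-dimensional PL stratified pseudomanifold, $\Sigma$ is its singular locus, and $P=(\bar p_1,\bar p_2)$ is any pair of perversities. There are subcomplexes and chain maps
\begin{align}
C_*^\infty(X,\Sigma)\otimes C_*^\infty(X,\Sigma)&\hookleftarrow\mf G^\infty_*(X,\Sigma)\xr{\mu} C_{*-n}^\infty(X,\Sigma),\label{E1}\\
I^{\bar p_1}C_*^\infty(X)\otimes I^{\bar p_2}C_*^\infty(X)&\hookleftarrow G^{\infty,P}_*(X)\xr{\mu}I^{\bar p_1+\bar p_2}C_{*-n}^\infty(X)\label{E2}
\end{align}
with the following properties.
\begin{enumerate}
\item Both inclusions are quasi-isomorphisms.
\item All the maps commute with restriction to open subsets.
\item The maps \eqref{E2} are obtained from the maps \eqref{E1} by passing to subcomplexes.
\item For compact $X$, the product on intersection homology induced by \eqref{E2} is that of Goresky and MacPherson.
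\end{enumerate}
\end{theorem}

\paragraph{The method of proof.}
In \cite{F18} the product is built one simplex at a time. Each coefficient is computed in an auxiliary compact neighborhood, using a duality isomorphism for compact pseudomanifolds. Independence of the neighborhood, additivity, the boundary formula and naturality then need separate arguments. For property 1, and for the comparison with the Goresky--MacPherson product, that paper appeals to the proofs in \cite{F09}.

Our proof rests on two propositions. The first, Proposition \ref{P: duality}, is Poincar\'e duality by dual cells. A locally finite chain \emph{is} a cochain on the dual cells, so noncompactness causes no difficulty. The product is then defined globally by a pullback in cohomology, and there is nothing to patch.

The second, Proposition \ref{P: moving}, gives an isotopy that moves a triangulation into general position with respect to itself in every stratum, and whose track after time $0$ is also in general position. It is a composite of local moves
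\[
z\longmapsto z+\min\{t,\lambda(z)\}\,v,
\]
with $\lambda$ a barycentric coordinate and $v$ a generic vector. All the moves use the same time parameter $t$. As a result, general position at a point is decided by the last move that affects it, and we never have to show that a move preserves general position achieved earlier inside its support.

Beyond these we use only textbook PL and algebraic topology and Sard's theorem. No result of \cite{McC, F09, F18}, and no general position theorem, is assumed.

\paragraph{A correction of the domain.}
Our $\mf G^\infty_*(X,\Sigma)$ is exactly the complex of \cite{F18}. The condition that defines $G^{\infty,P}_*(X)$ there needs a repair: read literally, it is preserved neither by sums nor by restriction to open sets (Example \ref{X: example}). We use instead the dimension condition of Goresky and MacPherson, which admits every element that Friedman's condition admits. The smallest possible repair would be to take the subcomplex generated by Friedman's elements. We show at the end that the theorem holds for that choice too.

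\paragraph{Outline.}
Section \ref{S: background} fixes notation, and Section \ref{S: duality} contains the duality statement. In Section \ref{S: product} we define the product and obtain properties 2 and 3. Property 1 is proved in Section \ref{S: GP} and property 4 in Section \ref{S: GM}. Section \ref{S: domain}, which is not needed for the proof, treats the smaller domain.

\paragraph{A note on earlier work.}
Writing $\mu$ as a cross product followed by an umkehr map follows Dold \cite[VIII.13]{Dold} and McClure. The plan of proving property 1 by moving one tensor factor is also McClure's. A construction by global duality was sketched in \cite[Remark 4.7]{F09}. It was set aside in \cite{F18}, where it is noted that naturality and the comparison with the compact products had not been established. We return to that idea, using dual cells. Intersecting cycles through cohomology with supports is classical; see Borel and Haefliger \cite{BH} and, for subanalytic chains, Kashiwara and Schapira \cite[Section 9.2]{KS}.

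Stratified general position is due to McCrory \cite{Mc78}, and the version with control of the track needed for property 1 is due to Friedman \cite{F09}. Moving a polyhedron by successive local shifts goes back to Zeeman \cite{Ze}. Choosing a generic member of a family of stratum-preserving maps is also a familiar device; see \cite{MPP} for the semialgebraic case. Our contribution to Proposition \ref{P: moving} is its short proof.

\paragraph{A note on conventions.}
Coefficients are integers and $\dim\emptyset=-\infty$. As in \cite{F18}, strata of codimension one are allowed, a chain map of degree $-n$ satisfies $\bd\mu=(-1)^n\mu\bd$, and agreement with the Goresky--MacPherson product is up to sign. The sign depends only on $n$ and the degrees. For cochains we take $\delta\varphi=\varphi\circ\bd$ and $\langle\alpha\times\beta,x\times y\rangle=\langle\alpha,x\rangle\langle\beta,y\rangle$.

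\section{PL stratified pseudomanifolds and PL chains}\label{S: background}

General references are \cite{Bo, FBook, Hu}. An $n$-dimensional \emph{PL stratified pseudomanifold} is a PL space with a filtration $X=X^n\supset\dots\supset X^{-1}=\emptyset$ by closed PL subspaces, subject to two conditions. First, the complement of $\Sigma=X^{n-1}$ is dense. Second, each point of $X_k=X^k-X^{k-1}$ has a \emph{distinguished neighborhood}, PL homeomorphic as a filtered space to $\R^k\times cL$. Here $cL$ is the open cone on a compact PL stratified pseudomanifold of dimension $n-k-1$, and is a point if $k=n$. The components of the $X_k$ are the \emph{strata}; they are \emph{singular} if $k<n$ and \emph{regular} otherwise. We assume throughout that the PL manifold $X-\Sigma$ is oriented.

Triangulations are locally finite and have the $X^k$ as subcomplexes. We write $\mathring\sigma$ for the interior of a simplex $\sigma$ and $T'$ for the barycentric subdivision of $T$. Any two triangulations have a common subdivision, finitely many closed PL subspaces can be made subcomplexes, and a proper PL map can be made simplicial \cite[Chapter III]{Hu}.

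An element $a\in C_i^\infty(X,\Sigma)$ is a possibly infinite sum $\sum a_\sigma\sigma$ over the oriented $i$-simplices $\sigma\not\subset\Sigma$ of a triangulation, identified with its subdivisions. Its support $|a|$ is the union of the $\sigma$ with $a_\sigma\neq0$. In forming $\bd a$ one discards the simplices in $\Sigma$. Other pairs are treated in the same way. We use three standard chain maps.
\begin{itemize}
\item A proper PL map of pairs $g$ induces $g_*$, with $|g_*a|\subset g(|a|)$.
\item An open set $U$ has a triangulation each of whose simplices lies linearly in a simplex of a given triangulation of $X$ \cite[I.1.3]{Bo}. Subdividing in this way defines restriction to $U$.
\item The cross product is $\epsilon(a\otimes b)=a\times b=\sum a_\sigma b_\tau\,\sigma\times\tau$. It takes values in $C_*^\infty(X\times X,\Sigma_2)$, where $\Sigma_2=(\Sigma\times X)\cup(X\times\Sigma)$, and it commutes with restriction.
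\end{itemize}

A \emph{perversity} $\bar p$ assigns an integer to each singular stratum; we set $\bar p=0$ on regular strata. A closed PL subspace $A$ is \emph{$(\bar p,i)$-allowable} if
\[
\dim(A\cap Z)\leq i-\codim Z+\bar p(Z)\quad\text{for every stratum }Z.
\]
The group $I^{\bar p}C_i^\infty(X)$ of \emph{intersection chains} consists of the $a\in C_i^\infty(X,\Sigma)$ for which $|a|$ is $(\bar p,i)$-allowable and $|\bd a|$ is $(\bar p,i-1)$-allowable. We abbreviate
\[
E_*=I^{\bar p_1}C_*^\infty(X)\otimes I^{\bar p_2}C_*^\infty(X).
\]
All the chain groups are torsion free, so $E_*$ is a subcomplex of $C_*^\infty(X,\Sigma)^{\otimes2}$.

\section{Duality for locally finite chains}\label{S: duality}

Let $(Y,S)$ be $(X,\Sigma)$ or $(X\times X,\Sigma_2)$, the latter with the product orientation. A \emph{$d$-pair} $(A,B)$ consists of closed PL subspaces $S\subset B\subset A\subset Y$ with $\dim(A-B)\leq d$. Put $q=\dim Y-d$. Let $\mf C_d(A,B)$ be the group of chains $a\in C_d^\infty(Y,S)$ that are sums of simplices contained in $A$ but not in $B$ and satisfy $|\bd a|\subset B$. We will identify this group with $H^q(Y-B,Y-A)$.

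Choose a triangulation $T$ with $S$, $B$ and $A$ as subcomplexes. For an oriented $d$-simplex $\sigma\not\subset S$, let $O_\sigma$ be its open star in $T$ and $\sigma^*$ its dual cell. Since $Y-S$ is a PL manifold, the link of $\sigma$ is a sphere, and join coordinates give a homeomorphism
\begin{equation}\label{E: model}
(O_\sigma;\ \mathring\sigma,\ \sigma^*)\cong(\R^d\times\R^q;\ \R^d\times0,\ 0\times\mathbb B^q),
\end{equation}
where $\mathbb B^q$ is the unit ball. Orient $\sigma^*$ so that $\sigma$ followed by $\sigma^*$ gives the orientation of $Y$. The group $H^q(O_\sigma,O_\sigma-\mathring\sigma)$ is infinite cyclic, generated by the Thom class $\theta_\sigma$, which takes the value $1$ on $\sigma^*$. Recall that the Thom class of an oriented submanifold of an oriented manifold depends only on the orientations and is compatible with restriction to open sets \cite[VIII.11]{Dold}.

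Let $\alpha\in H^q(Y-B,Y-A)$. If $\sigma\not\subset B$, then $O_\sigma$ misses $B$ and $O_\sigma\cap A\subset\mathring\sigma$. So $\alpha$ restricts on $O_\sigma$ to $a_\sigma\theta_\sigma$, where $a_\sigma=\langle\alpha,\sigma^*\rangle$, and $a_\sigma=0$ unless $\sigma\subset A$. The \emph{chain of $\alpha$} is
\[
\ch(\alpha)=\sum_{\sigma\not\subset B}a_\sigma\sigma .
\]

\begin{proposition}\label{P: duality}
The map $\ch$ is independent of $T$ and is an isomorphism
\[
\ch:H^q(Y-B,Y-A)\to\mf C_d(A,B).
\]
It has the following properties.
\begin{enumerate}
\item[(a)] It commutes with restriction to open subsets of $Y$.
\item[(b)] If $(A,B)\subset(A_1,B_1)$ are $d$-pairs, restricting $\alpha$ to $(Y-B_1,Y-A_1)$ has the effect of deleting from $\ch(\alpha)$ the simplices in $B_1$.
\item[(c)] If $(B,S)$ is a $(d-1)$-pair and $\delta$ is the connecting map of the triple $(Y-S,Y-B,Y-A)$, then $\ch(\delta\alpha)=(-1)^d\bd\ch(\alpha)$.
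\item[(d)] If $\alpha$ and $\beta$ belong to an $i$-pair $(A_1,B_1)$ and a $j$-pair $(A_2,B_2)$ in $X$, then
\[
\ch(\alpha\times\beta)=(-1)^{j(n-i)}\ch(\alpha)\times\ch(\beta).
\]
The left side refers to the pair $((A_1\times A_2)\cup B,B)$ with $B=(B_1\times X)\cup(X\times B_2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma_1\subset\sigma$ be a compatibly oriented $d$-simplex of a triangulation refining $T$, either of $Y$ or of an open subset. Then $O_{\sigma_1}\subset O_\sigma$ and $\theta_\sigma$ restricts to $\theta_{\sigma_1}$, so $a_{\sigma_1}=a_\sigma$. This proves independence of $T$ and (a). Property (b) is immediate from the definition. Property (d) holds because the Thom class of $\mathring\sigma\times\mathring\tau$ in $O_\sigma\times O_\tau$ is $(-1)^{j(n-i)}\theta_\sigma\times\theta_\tau$, the sign coming from moving $\tau$ past $\sigma^*$.

For a subcomplex $A\supset S$, put $A^\perp=\bigcup_{\sigma\not\subset A}\sigma^*$, the union being over simplices of all dimensions. This is the complement in $T'$ of the open star of the full subcomplex $A$. Hence \cite[Lemma 70.1]{Mu}
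\begin{equation}\label{E: retract}
A^\perp\subset Y-A\quad\text{and}\quad A\subset Y-A^\perp\quad\text{are deformation retracts.}
\end{equation}
We may therefore replace $(Y-S,Y-B,Y-A)$ by the triple of cell complexes $(S^\perp,B^\perp,A^\perp)$.

The rule $\varphi\mapsto\sum\varphi(\sigma^*)\sigma$ identifies the cellular $q$-cochains of $S^\perp$ with the locally finite simplicial $d$-chains of $(Y,S)$. It turns $\delta$ into $(-1)^d\bd$, by the usual relation $[\tau^*:\sigma^*]=(-1)^d[\sigma:\tau]$ between incidence numbers. (If $\nu$ is the outward normal of $\sigma$ along its facet $\tau$, then $-\nu$ is the outward normal of $\tau^*$ along $\sigma^*$, and moving $\nu$ past $\tau$ contributes $(-1)^{d-1}$.)

The cells of $B^\perp$ outside $A^\perp$ are the duals of the simplices in $A$ but not in $B$, and they all have dimension at least $q$. So $H^q(B^\perp,A^\perp)$ is the group of relative $q$-cocycles. Our rule identifies that group with $\mf C_d(A,B)$, and on it the rule is $\ch$. The connecting map extends a cocycle by zero and takes its coboundary, which gives (c).
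\end{proof}

\section{The chain-level intersection product}\label{S: product}

\subsection{The umkehr map}

Let $\Delta:X\to X\times X$ be the diagonal, and write $A_\Delta=\Delta^{-1}(A)$. Let $C_i^\Delta$ consist of the $\zeta\in C_i^\infty(X\times X,\Sigma_2)$ with
\[
\dim(|\zeta|_\Delta-\Sigma)\leq i-n\qquad\text{and}\qquad\dim(|\bd\zeta|_\Delta-\Sigma)<i-n.
\]
These groups form a subcomplex. A \emph{carrier} of $\zeta\in C_i^\Delta$ is a pair of closed PL subspaces $\Sigma_2\subset B\subset A$ with $|\zeta|\subset A$, $|\bd\zeta|\subset B$ and
\begin{align*}
\dim(A-\Sigma_2)&\leq i,&\dim(A_\Delta-\Sigma)&\leq i-n,\\
\dim(B-\Sigma_2)&<i,&\dim(B_\Delta-\Sigma)&<i-n.
\end{align*}
There is a smallest carrier, namely $(|\zeta|\cup\Sigma_2,|\bd\zeta|\cup\Sigma_2)$. Given any carrier, define $\Delta_!\zeta$ to be the image of $\zeta$ under
\begin{align*}
\mf C_i(A,B)&\xr{\ch^{-1}}H^{2n-i}(X\times X-B,\,X\times X-A)\\
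&\xr{\ \Delta^*\ }H^{2n-i}(X-B_\Delta,\,X-A_\Delta)\xr{\ \ch\ }\mf C_{i-n}(A_\Delta,B_\Delta).
\end{align*}

\begin{proposition}\label{P: umkehr}
This defines a chain map $\Delta_!:C_*^\Delta\to C_{*-n}^\infty(X,\Sigma)$ that commutes with restriction to open subsets of $X$ and satisfies $|\Delta_!\zeta|\subset|\zeta|_\Delta$.
\end{proposition}

\begin{proof}
By Proposition \ref{P: duality}(b), every carrier gives the same result as the smallest one; the strict inequalities ensure that no simplices are deleted. The smallest carrier gives the statement about supports. The union of carriers of two chains carries both of them and their sum, so $\Delta_!$ is additive. It commutes with restriction because $\ch$ and $\Delta^*$ do. Finally, $(B,\Sigma_2)$ is a carrier of $\bd\zeta$. Writing $\zeta=\ch(\alpha)$ and using Proposition \ref{P: duality}(c) twice, we get
\[
\Delta_!\bd\zeta=(-1)^i\ch(\Delta^*\delta\alpha)=(-1)^i\ch(\delta\Delta^*\alpha)=(-1)^n\bd\Delta_!\zeta.\qedhere
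\]
\end{proof}

\subsection{The product and its domains}

The \emph{overlap} of $\xi\in C_*^\infty(X,\Sigma)^{\otimes2}$ is $\ov(\xi)=|\epsilon\xi|_\Delta$. For example, $\ov(a\otimes b)=|a|\cap|b|$. Call $\xi\in E_i$ \emph{admissible} if $\ov(\xi)$ is $(\bar p_1+\bar p_2,i-n)$-allowable, that is, if for every stratum $Z$
\[
\dim(\ov(\xi)\cap Z)\leq\ell_i(Z):=i-n-\codim Z+\bar p_1(Z)+\bar p_2(Z).
\]

\begin{definition}\label{D: product}
Set $\mf G_*^\infty(X,\Sigma)=\epsilon^{-1}(C_*^\Delta)$ and $\mu=\Delta_!\epsilon$. Let $G_*^{\infty,P}(X)$ consist of the $\xi\in E_*$ such that $\xi$ and $\bd\xi$ are admissible.
\end{definition}

Both domains are subcomplexes, since $\ov(\xi+\eta)\subset\ov(\xi)\cup\ov(\eta)$, and both are preserved by restriction. On the regular strata, the conditions defining $G_*^{\infty,P}(X)$ are those defining $\mf G_*^\infty(X,\Sigma)$. So the first complex lies in the second. For $\xi\in G_*^{\infty,P}(X)$ we have $|\mu\xi|\subset\ov(\xi)$ and $|\bd\mu\xi|=|\mu\bd\xi|\subset\ov(\bd\xi)$, so $\mu\xi\in I^{\bar p_1+\bar p_2}C^\infty_{*-n}(X)$. We have now constructed the maps of Theorem \ref{T: main} and proved properties 2 and 3.

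If $\bar p_1$ and $\bar p_2$ take the value $n$ on all singular strata, then every condition on those strata is vacuous, and \eqref{E2} becomes \eqref{E1}. It is therefore enough to prove property 1 for \eqref{E2}.

\section{General position and the homology of the domains}\label{S: GP}

\subsection{Moving a triangulation}

A \emph{stratified isotopy} is a PL map $h:[0,1]\times X\to X$ such that $h_0$ is the identity, $(t,x)\mapsto(t,h_t(x))$ is a homeomorphism, and each $h_t$ preserves each stratum. Such a map is proper.

\begin{proposition}\label{P: moving}
For every triangulation $T$ of $X$ there is a stratified isotopy $h$ such that, for all simplices $\sigma,\tau$ of $T$ and all strata $Z$,
\begin{align*}
\dim\big(h_1(\sigma)\cap\tau\cap Z\big)&\leq\dim(\sigma\cap Z)+\dim(\tau\cap Z)-\dim Z,\\
\dim\big(h((0,1]\times\sigma)\cap\tau\cap Z\big)&\leq\dim(\sigma\cap Z)+\dim(\tau\cap Z)-\dim Z+1.
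\end{align*}
\end{proposition}

\begin{proof}
Let $\rho$ range over the open cells $\{1\}\times\mathring\sigma$ and $(0,1)\times\mathring\sigma$ with $\sigma\in T$. If $W$ is a union of open simplices of $T'$, say that $h$ is \emph{good over $W$} if
\[
\dim\big(h(\rho)\cap\mathring\tau\cap W\big)\leq\dim\rho+\dim\tau-k
\]
for all $\rho$, all $k$, and all $\tau\in T$ with $\mathring\tau\subset X_k$. Strata are unions of open simplices, so it suffices to find a stratified isotopy that is good over $X$.

\medskip\noindent\emph{Step 1: a local move.}
Let $w\in X_k$ be a vertex of $T'$, let $\lambda$ be its barycentric coordinate, and let $O=\{\lambda>0\}$ be its open star. Since $O$ misses $X^{k-1}$, the set $V_w=O\cap X^k$ lies in $X_k$.

A homothety with center $w$ and small ratio $s$ embeds the closed star $\overline O$ in a distinguished neighborhood $\R^k\times cL$ of $w$. It takes $O$ onto the open set $\{\lambda>1-s\}$, and it keeps each point of $O$ in its open simplex, hence in its stratum. Use this embedding as coordinates on $\overline O$. Then $O$ is open in $\R^k\times cL$ and $V_w$ is open in $\R^k$. Extended by zero from $\overline O$, the function $\lambda$ becomes a compactly supported PL function on $\R^k\times cL$. For $v\in\R^k$, acting by translation on the first factor, put
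\[
g_t(z)=z+\min\{t,\lambda(z)\}\,v.
\]
The function $\lambda$ has finitely many linear pieces, so it has a uniform Lipschitz constant $C$ in the $\R^k$ direction. Assume $C|v|<1$. On each line parallel to $v$, the map $g_t$ is then strictly increasing and is the identity outside a compact set. So $g_t$ is a bijection. It fixes the complement of $O$ pointwise and therefore preserves $O$. Translations preserve strata, so extending by the identity on $X-O$ gives a stratified isotopy $g$ of $X$.

\medskip\noindent\emph{Step 2: if $h$ is any stratified isotopy, then for almost every such $v$ the isotopy $h'_t=g_t\circ h_t$ is good over $V_w$.}
Let $\mathring\tau\subset X_k$. A point $y\in\mathring\tau\cap V_w$ lies in $h'(\rho)$ exactly when there is a point $u=(t,x)\in\rho\cap h^{-1}(V_w)$ with
\[
v=\Psi(u,y):=\frac{y-h(u)}{\min\{t,\lambda(h(u))\}}\in\R^k .
\]
The denominator is positive because $t>0$. Since $h$ is proper and PL, the domain $(\rho\cap h^{-1}(V_w))\times(\mathring\tau\cap V_w)$ of $\Psi$ is nonempty for only finitely many pairs $(\rho,\tau)$. For the same reason it is a finite union of open convex cells, of dimension at most $\dim\rho+\dim\tau$, on each of which numerator and denominator are affine. By Sard's theorem, almost every $v$ is a regular value of $\Psi$ on all these cells. Then $\Psi^{-1}(v)$ is a finite union of convex cells of dimension at most $\dim\rho+\dim\tau-k$. Its projection $h'(\rho)\cap\mathring\tau\cap V_w$ obeys the same bound.

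\medskip\noindent\emph{Step 3: composing the moves.}
Say that a vertex of $T'$ has \emph{type} $(k,d)$ if it lies in $X_k$ and is the barycenter of a $d$-simplex of $T$. Vertices of one type have disjoint open stars, which form a locally finite family. Their moves therefore combine into a single stratified isotopy. Start with the constant isotopy, run through the finitely many types in order of nondecreasing $k$, and at each stage apply Step 2 at all vertices of the current type.

We claim that the isotopy is always good over the union $W$ of the sets $V_w$ treated so far. Suppose the next type is $(k,d)$, and let $N$ be the union of its open stars. The new isotopy $h'$ is good over $N\cap X^k$ by Step 2, and this set contains $W\cap N$ because $W\subset X^k$. It is also good over $W-N$, because $h'(\rho)-N=h(\rho)-N$. This proves the claim.

At the end $W=X$, since $\mathring\sigma\subset V_w$ when $w$ is the barycenter of $\sigma$.
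\end{proof}

\subsection{The quasi-isomorphism}

\begin{proposition}\label{P: qi}
The inclusion $G_*^{\infty,P}(X)\hookrightarrow E_*$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
We show that the quotient is acyclic. Given $\xi\in E_i$ with $\bd\xi$ admissible, we must make $\xi$ admissible by adding a boundary.

Write $\xi$ as a finite sum of tensor products of intersection chains, choose $T$ in which all these chains are simplicial, and take $h$ from Proposition \ref{P: moving}. On $C_*^\infty(X,\Sigma)$ put
\[
fa=(h_1)_*a,\qquad Da=h_*([0,1]\times a),\qquad\text{so that}\quad\bd D+D\bd=f-1 .
\]
Since $h$ preserves strata, $\dim(|fa|\cap Z)\leq\dim(|a|\cap Z)$ and $\dim(|Da|\cap Z)\leq\dim(|a|\cap Z)+1$. Together with $\bd Da=fa-a-D\bd a$, this shows that $f$ and $D$ preserve $I^{\bar p_1}C_*^\infty(X)$. In $E_*$ we thus have
\begin{equation}\label{E: homotopy}
\xi+\bd(D\otimes1)\xi=(f\otimes1)\xi-(D\otimes1)\bd\xi .
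\end{equation}
We check that both terms on the right are admissible.

Let $\omega\in E_j$ be $\xi$ or $\bd\xi$, and collect terms to write $\epsilon\omega=\sum c_{\sigma\tau}\,\sigma\times\tau$ over simplices of $T$ not contained in $\Sigma$. Then
\[
\epsilon(f\otimes1)\omega=\sum c_{\sigma\tau}\,f\sigma\times\tau,\qquad
\epsilon(D\otimes1)\omega=\sum c_{\sigma\tau}\,D\sigma\times\tau,
\]
and these sums are locally finite. So we may consider one pair $(\sigma,\tau)$ with $c_{\sigma\tau}\neq0$ at a time. The simplices $\sigma$ and $\tau$ occur in intersection chains of perversities $\bar p_1$ and $\bar p_2$ whose degrees add up to $j$. Hence
\begin{equation}\label{E: count}
\dim(\sigma\cap Z)+\dim(\tau\cap Z)-\dim Z\leq j-2\codim Z+\bar p_1(Z)+\bar p_2(Z)-\dim Z=\ell_j(Z).
\end{equation}

For $\omega=\xi$, Proposition \ref{P: moving} gives $\dim(h_1(\sigma)\cap\tau\cap Z)\leq\ell_i(Z)$. So $(f\otimes1)\xi$ is admissible.

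For $\omega=\bd\xi$, it gives $\dim(h((0,1]\times\sigma)\cap\tau\cap Z)\leq\ell_{i-1}(Z)+1=\ell_i(Z)$. At time $0$ we have $\sigma\cap\tau\subset\ov(\bd\xi)$, which meets $Z$ in dimension at most $\ell_{i-1}(Z)$ by hypothesis. So $(D\otimes1)\bd\xi$ is admissible.
\end{proof}

\section{Agreement with the Goresky--MacPherson product}\label{S: GM}

In this section $X$ is compact and $M=X-\Sigma$. We first recall the duality map that enters the definition of the Goresky--MacPherson product. For compact polyhedra $Q_0\subset Q\subset M$, cap product with the fundamental class is an isomorphism
\[
H^q(Q,Q_0)\to H_{n-q}(M-Q_0,M-Q).
\]
It is natural for inclusions of such pairs, and by construction it can be computed in any open neighborhood of $Q$ \cite[VIII.7.2, VIII.7.6]{Dold}. For a $d$-pair $(A,B)$ and $q=n-d$, let $\D$ be the composite
\begin{align*}
H^q(X-B,X-A)&\to H^q(B^\perp,A^\perp)\to H_d(M-A^\perp,M-B^\perp)\\
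&\to H_d(X-A^\perp,X-B^\perp)\xleftarrow{\cong}H_d(A,B).
\end{align*}
The last map is an isomorphism by \eqref{E: retract}. Apart from a factor $(-1)^{qn}$, this is the definition of the Goresky--MacPherson duality map as corrected in \cite[Section 3.2]{F18}. Note that $H_d(A,B)=\mf C_d(A,B)$, because $A$ has no $(d+1)$-simplices outside $B$.

\begin{lemma}\label{L: cap}
We have $\D=\pm\ch$, with a sign depending only on $d$ and $n$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a $d$-simplex in $A$ but not in $B$. Then $(\sigma^*,\bd\sigma^*)\subset(B^\perp,A^\perp)$, so we can map $\D\alpha$ to $H_d(X-\bd\sigma^*,X-\sigma^*)$. By excision and \eqref{E: model}, this group is infinite cyclic with generator $[\sigma]$. All other $d$-simplices miss $\sigma^*$, so the image of $\D\alpha$ is $[\sigma]$ times the coefficient of $\sigma$ in $\D\alpha$.

By naturality, the image is also the cap product of $\alpha|_{\sigma^*}=a_\sigma\theta_\sigma|_{\sigma^*}$ with the fundamental class. This cap product takes the generator $\theta_\sigma|_{\sigma^*}$ to $\pm[\sigma]$. The sign can be computed in the model \eqref{E: model}, so it depends only on $d$ and $n$.
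\end{proof}

The product of \cite[Section 2.1]{GM} is defined when $X$ has no strata of codimension one and $\bar p_1,\bar p_2,\bar r$ are classical perversities with $\bar p_1+\bar p_2\leq\bar r$. We need only that their values on a singular stratum $Z$ are at most $\codim Z-2$. An allowable $i$-chain then meets $\Sigma$ in dimension at most $i-2$. So its relative and absolute boundaries agree, and our intersection chains are those of \cite{GM}.

Let $a\in I^{\bar p_1}C^\infty_i(X)$, $b\in I^{\bar p_2}C^\infty_j(X)$ and $d=i+j-n$. Assume that $|a|\cap|b|$ is $(\bar r,d)$-allowable and that $|\bd a|\cap|b|$ and $|a|\cap|\bd b|$ are $(\bar r,d-1)$-allowable. In particular, $a\otimes b\in\mf G_*^\infty(X,\Sigma)$. Put $J=|\bd a|\cup|\bd b|\cup\Sigma$, so that we have classes $[a]\in H_i(|a|\cup J,J)$ and $[b]\in H_j(|b|\cup J,J)$. The Goresky--MacPherson product $a\pf b$ is the chain in $|a|\cap|b|$ that represents
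\[
\D\big(\D^{-1}[a]\smile\D^{-1}[b]\big)\in H_d\big((|a|\cap|b|)\cup J,J\big).
\]
It is unique because $\dim(|a|\cap|b|\cap J)<d$.

\begin{proposition}\label{P: GM}
In this situation $\mu(a\otimes b)=\pm\,a\pf b$, with a sign depending only on $i$, $j$ and $n$. Up to the same sign, the Goresky--MacPherson homology product is the composite
\[
I^{\bar p_1}H_i(X)\otimes I^{\bar p_2}H_j(X)\to H_{i+j}(E_*)\xleftarrow{\cong}H_{i+j}(G_*^{\infty,P}(X))\xr{\mu}I^{\bar r}H_d(X).
\]
\end{proposition}

\begin{proof}
Put $\alpha=\ch^{-1}[a]$ and $\beta=\ch^{-1}[b]$, and let $\gamma=\ch^{-1}(a\times b)$ for the smallest carrier of $a\times b$. By Proposition \ref{P: duality}(b),(d) and the injectivity of $\ch$, the class $\gamma$ restricts on $(X-J)\times(X-J)$ to $(-1)^{j(n-i)}\alpha\times\beta$. So $\Delta^*\gamma$ restricts on $X-J$ to $(-1)^{j(n-i)}\alpha\smile\beta$. No simplex of $\mu(a\otimes b)=\ch(\Delta^*\gamma)$ lies in $J$, so (b) gives
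\[
\mu(a\otimes b)=(-1)^{j(n-i)}\ch(\alpha\smile\beta).
\]
The first statement now follows from Lemma \ref{L: cap}.

If $a$ and $b$ are arbitrary intersection cycles, apply the proof of Proposition \ref{P: qi} to $a\otimes b$. It shows that $fa$ is homologous to $a$ and that $fa\otimes b$ is admissible. Both homology products can therefore be computed on the pair $(fa,b)$, to which the first statement applies.
\end{proof}

This gives property 4 and finishes the proof of Theorem \ref{T: main}.

\section{The domain generated by chains in stratified general position}\label{S: domain}

We close by comparing $G_*^{\infty,P}(X)$ with the domain described in \cite[Section 6.2]{F18}. That is the set $F_*$ of $\xi\in E_*$ such that both $\omega=\xi$ and $\omega=\bd\xi$ satisfy
\begin{equation}\label{E: sgp}
\dim(\ov(\omega)\cap Z)\leq\dim\big(|\epsilon\omega|\cap(Z\times Z)\big)-\dim Z\quad\text{for every stratum }Z.
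\end{equation}
By \eqref{E: count}, $F_*\subset G_*^{\infty,P}(X)$. However, the right side of \eqref{E: sgp} can drop under cancellation or restriction.

\begin{example}\label{X: example}
Let $X=\R^3$, let $\Sigma=Z$ be a line, and let $\bar p_1=\bar p_2=0$. Take disjoint $3$-simplices $a,b_1,b_2$ such that $Z$ meets $a$ in just one vertex and passes through the interiors of $b_1$ and $b_2$. They are intersection chains. For $\xi=(a+b_1)\otimes(a+b_2)$, the sets $|\epsilon\xi|$ and $|\epsilon\bd\xi|$ meet $Z\times Z$ in dimensions $2$ and $1$. The overlaps are $|a|$ and $|\bd a|$, and each meets $Z$ in a point. So $\xi\in F_6$. The elements $a\otimes b_2$ and $b_1\otimes(a+b_2)$ have empty overlap and also lie in $F_6$. But
\[
\xi-a\otimes b_2-b_1\otimes(a+b_2)=a\otimes a
\]
does not, since \eqref{E: sgp} would read $0\leq0-1$. Moreover, $a\otimes a$ is the restriction of $\xi$ to a small neighborhood of $a$.
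\end{example}

Let $\widehat F_*$ be the subgroup generated by $F_*$. It is a subcomplex of $G_*^{\infty,P}(X)$.

\begin{proposition}\label{P: small}
The complex $\widehat F_*$ is preserved by restriction to open sets, and $\widehat F_*\hookrightarrow E_*$ is a quasi-isomorphism. Hence Theorem \ref{T: main} also holds with $\widehat F_*$ in place of $G_*^{\infty,P}(X)$.
\end{proposition}

The support of a relative $j$-chain meets $\Sigma$ in dimension less than $j$. So lowering a value $\bar p(Z)\geq\codim Z$ on a singular stratum to $\codim Z-1$ changes neither $E_*$ nor $F_*$. We assume from now on that this has been done.

We first find the dimensions in which intersection chains can actually meet a stratum. Fix a perversity $\bar p$ and a singular stratum $Z$, and put
\[
k=\dim Z,\qquad p=\bar p(Z),\qquad u(j)=j-n+k+p\leq j-1 .
\]
Call $Z$ \emph{thin} if $p\leq0$ and no point of $Z$ lies in the support of a cycle in $I^{\bar p}C_n^\infty(U)$, for any open $U$. An $n$-cycle on $U$ is the same as a locally constant integer function on $U-\Sigma$. So near a point of $Z$ it has the form $\R^k\times cz$, and it extends in this form over a distinguished neighborhood, meeting the same strata. Consequently, if one point of $Z$ lies in the support of an allowable local $n$-cycle, then all do, and $p\geq0$. In particular, thinness is unchanged on passing to open subsets. Put
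\[
R=\begin{cases}u(n-1)&\text{if $Z$ is thin,}\\ k&\text{otherwise,}\end{cases}
\qquad m(j)=\min\{u(j),R\}.
\]
In both cases $R\leq k$ and $R\leq u(n)$.

\begin{lemma}\label{L: sharp}
Every $a\in I^{\bar p}C_j^\infty(X)$ satisfies $\dim(|a|\cap Z)\leq m(j)$. If $j\leq n$ and $m(j)\geq0$, then every open set meeting $Z$ contains a compactly supported such $a$ for which $|a|$ and $|\bd a|$ meet $Z$ in dimensions exactly $m(j)$ and $m(j-1)$. Here a negative value means an empty intersection.
\end{lemma}

\begin{proof}
The bound needs proof only if $Z$ is thin and $j=n$. In that case $a$ is a cycle on $X-|\bd a|$, so
\begin{equation}\label{E: thin}
|a|\cap Z\subset|\bd a|,
\end{equation}
and the bound follows from the allowability of $\bd a$.

Let $r=m(j)\geq0$. In a triangulation of the open set, take an $n$-simplex with an open $k$-face in $Z$. By choosing generic points in that face and in the interior of the $n$-simplex, we obtain simplices $\kappa*\nu$ of every dimension from $r+1$ to $n$ that meet $\Sigma$ exactly in an $r$-face $\kappa\subset Z$. There are three cases.
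\begin{itemize}
\item If $m(j-1)=r$, then $r\leq j-2$. Let $a$ be such a simplex of dimension $j$.
\item If $m(j-1)=r-1$ and $j<n$, take such a simplex of dimension $j+1$ and let $a=\kappa*\bd\nu$. Its boundary $\bd\kappa*\bd\nu$ meets $\Sigma$ in $\bd\kappa$.
\item If $m(j-1)=r-1$ and $j=n$, then $u(n)\leq R$, so $Z$ is not thin and $p=0$. Let $a$ be the part of a nonzero allowable cycle $\R^k\times cz$ that lies in the product of a cube and a small closed cone.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition \ref{P: small}]
Subscripts $1$ and $2$ refer to the two perversities. We claim that $\widehat F_*$ consists of the $\xi\in G_*^{\infty,P}(X)$ that satisfy
\begin{equation}\label{E: extra}
\dim(\ov(\xi)\cap Z)\leq R_1+R_2-k\quad\text{for every singular stratum }Z.
\end{equation}
These elements form a group, which contains $F_*$ by Lemma \ref{L: sharp}.

Conversely, let $\xi$ be such an element, of degree $i\leq2n$. For a singular stratum $Z$ put $e_i=\min\{\ell_i(Z)+k,\,R_1+R_2\}$. Since $\ov(\bd\xi)\subset\ov(\xi)$, the overlaps of $\xi$ and $\bd\xi$ meet $Z$ in dimensions at most $e_i-k$ and $e_{i-1}-k$.

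Suppose $e_i\geq k>0$. Write $i=j_1+j_2$ with $j_1,j_2\leq n$ so that $u_1(j_1)-R_1$ and $u_2(j_2)-R_2$ are both nonnegative or both nonpositive. As $u_1(j_1)+u_2(j_2)=\ell_i(Z)+k$, we get $m_1(j_1)+m_2(j_2)=e_i$. Each summand is at most $k$, so each is nonnegative. Lemma \ref{L: sharp} now gives intersection chains $a_Z,b_Z$ such that $|a_Z\times b_Z|$ and $|\bd(a_Z\times b_Z)|$ meet $Z\times Z$ in dimensions $e_i$ and $e_{i-1}$.

Choose these chains, for all such $Z$, so that their supports are pairwise disjoint and form a locally finite family. Let $\eta$ be the degree $i$ part of $(\sum N_Za_Z)\otimes(\sum b_Z)$, with integers $N_Z$ so large that $\epsilon\xi$ and $\epsilon\bd\xi$ cancel no simplex of the compact chain $N_Za_Z\times b_Z$ or of its boundary. The overlap of $\eta$ is empty, so $\eta\in F_i$, and adding $\eta$ does not change the overlaps of $\xi$ and $\bd\xi$. Thus $\xi+\eta$ and its boundary satisfy \eqref{E: sgp} on the strata just treated. On the remaining strata this is automatic: \eqref{E: sgp} always holds if $k=0$, the overlaps miss $Z$ if $e_i<k$, and on regular strata \eqref{E: sgp} is the same as admissibility. Hence $\xi=(\xi+\eta)-\eta\in\widehat F_i$. This proves the claim, and with it the statement about restriction.

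For the quasi-isomorphism, let $\xi\in E_i$ with $\bd\xi\in\widehat F_{i-1}$. It remains to check \eqref{E: extra} for the two terms on the right of \eqref{E: homotopy}. For $(f\otimes1)\xi$ it follows from Proposition \ref{P: moving} and Lemma \ref{L: sharp}.

For the other term, write $\epsilon\bd\xi=\sum_\tau a_\tau\times\tau$ with nonzero $a_\tau\in I^{\bar p_1}C_*^\infty(X)$. Fix $\tau$ and $Z$, and note that $\dim(\tau\cap Z)\leq R_2$. Call a chain \emph{small} if its support meets $\tau\cap Z$ in dimension at most $R_1+R_2-k$. We must show that $Da_\tau$ is small. If $R_1=k$, every chain is small, so assume that $Z$ is thin for $\bar p_1$.

Let $a$ be $a_\tau$ or $\bd a_\tau$. Then $a$ is small because $|a|\cap\tau\subset\ov(\bd\xi)$, and $fa$ is small by Proposition \ref{P: moving}. If $\deg a\leq n-2$, then $\dim(|a|\cap Z)\leq R_1-1$, so $Da$ is small by the same proposition. If $\deg a_\tau=n-1$, then \eqref{E: thin} gives
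\[
|Da_\tau|\cap Z\subset|\bd Da_\tau|\subset|fa_\tau|\cup|a_\tau|\cup|D\bd a_\tau|,
\]
and the three chains on the right are small. Finally, $Da_\tau=0$ if $\deg a_\tau=n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} A. Borel et al., \emph{Intersection cohomology}, Progress in Mathematics 50, Birkh\"auser, 1984.

\bibitem{BH} A. Borel and A. Haefliger, \emph{La classe d'homologie fondamentale d'un espace analytique}, Bull. Soc. Math. France \textbf{89} (1961), 461--513.

\bibitem{Dold} A. Dold, \emph{Lectures on algebraic topology}, Springer, 1972.

\bibitem{F09} G. Friedman, \emph{On the chain-level intersection pairing for PL pseudomanifolds}, Homology Homotopy Appl. \textbf{11} (2009), 261--314; arXiv:0808.1749.

\bibitem{F18} G. Friedman, \emph{The chain-level intersection product for PL pseudomanifolds revisited}, arXiv:1609.05975, version dated January 2, 2018.

\bibitem{FBook} G. Friedman, \emph{Singular intersection homology}, Cambridge University Press, 2020.

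\bibitem{FM} G. Friedman and J. E. McClure, \emph{Intersection homology duality and pairings: singular, PL, and sheaf-theoretic}, arXiv:1812.10585.

\bibitem{GM} M. Goresky and R. MacPherson, \emph{Intersection homology theory}, Topology \textbf{19} (1980), 135--162.

\bibitem{Hu} J. F. P. Hudson, \emph{Piecewise linear topology}, W. A. Benjamin, 1969.

\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{McC} J. E. McClure, \emph{On the chain-level intersection pairing for PL manifolds}, Geom. Topol. \textbf{10} (2006), 1391--1424.

\bibitem{Mc78} C. McCrory, \emph{Stratified general position}, Algebraic and geometric topology (Santa Barbara, 1977), Lecture Notes in Math. 664, Springer, 1978, 142--146.

\bibitem{MPP} C. McCrory, A. Parusi\'nski, and L. P\u{a}unescu, \emph{Algebraic stratified general position and transversality}, J. Algebraic Geom. \textbf{28} (2019), 139--152.

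\bibitem{Mu} J. R. Munkres, \emph{Elements of algebraic topology}, Addison-Wesley, 1984.

\bibitem{Ze} E. C. Zeeman, \emph{Seminar on combinatorial topology}, mimeographed notes, IH\'ES, 1963.

\end{thebibliography}

\end{document}
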